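# GLOBAL ASYMPTOTIC STABILITY AND OPTIMAL DECAY RATES FOR THE COMPRESSIBLE NAVIER-STOKES-RIESZ SYSTEM WITH A VACUUM FREE BOUNDARY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the one-dimensional vacuum free boundary problem for a viscous gas with adiabatic exponent $\gamma$ and attractive potential $|x|^{2s-1}/(2s-1)$. For all $0<s\le1$ and $\gamma>\max\{1,2(1-s)\}$, every bounded initial density filling a bounded interval, with any velocity of finite kinetic energy, generates a unique global solution. In the frame of its center of mass, this solution converges to the steady state. Neither smallness nor symmetry is assumed. For densities comparable to the steady state, we prove Lyapunov stability and determine the optimal convergence rates of the free boundary, the density, the velocity and the energy. The range of $\gamma$ is sharp. The previous result, due to Carrillo, Duan, Wróblewska-Kamińska and Zhang, concerns small symmetric perturbations with $3/8<s<1/2$ and $2(1-s)<\gamma<1+2s/3$.

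## 1. Introduction

A one-dimensional viscous polytropic gas moving under its own attraction is described by

$$\partial_t\rho+\partial_\xi(\rho u)=0,\tag{1.1}$$

$$\rho(\partial_tu+u\partial_\xi u)+\partial_\xi\rho^\gamma=\partial_{\xi\xi}u-\rho\,\partial_\xi(W*\rho).\tag{1.2}$$

Here $\rho$ is the density, $u$ is the velocity, $\gamma>1$, and $W(\xi)=|\xi|^{2s-1}/(2s-1)$ with $0<s\le1$. For $s=1/2$ we take $W=\log|\xi|$. The gas occupies an interval $(a_-(t),a_+(t))$ surrounded by vacuum. The endpoints move with the gas and carry no stress:

$$a_\pm'(t)=u(t,a_\pm(t)),\qquad(\partial_\xi u-\rho^\gamma)(t,a_\pm(t))=0.\tag{1.3}$$

If the density vanishes at the endpoints, the second condition is the Neumann condition for $u$.

Throughout, $\kappa:=2(1-s)\in[0,2)$. We write the force in divergence form,

$$-\rho\,\partial_\xi(W*\rho)=\partial_\xi\mathcal Q[\rho],\qquad\mathcal Q[\rho](\xi):=\iint_{\xi'<\xi<\xi''}\frac{\rho(\xi')\rho(\xi'')}{(\xi''-\xi')^\kappa}\,d\xi'd\xi''.\tag{1.4}$$

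This agrees with the principal value definition for Lipschitz densities, and it makes sense for all bounded compactly supported ones.

Fix a mass $M>0$. We call a density of mass $M$ *admissible* if it is bounded, positive a.e. on a bounded interval, and zero elsewhere. A *steady state* is an admissible density with $\bar\rho^\gamma=\mathcal Q[\bar\rho]$. In the range

$$0<s\le1,\qquad\gamma>\max\{1,2(1-s)\},\tag{1.5}$$

there is exactly one steady state centered at the origin (Appendix A). For $s<1/2$ and $M=1$ it is the minimizer, found by Carrillo-Hoffmann-Mainini-Volzone [4], of the free energy

$$\mathcal F[\rho]:=\int_{\mathbb R}\frac{\rho^\gamma}{\gamma-1}+\frac12\rho\,(W*\rho)\,d\xi.$$

Carrillo-Duan-Wróblewska-Kamińska-Zhang [3] proved that $\bar\rho$ is stable under small symmetric perturbations when $3/8<s<1/2$ and $2(1-s)<\gamma<1+2s/3$. They obtained decay of order $t^{-1/2}$ in weighted $L^2$ norms, which corresponds to $t^{-1}$ for the energy.

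We prove that in the whole range (1.5), and up to a Galilean transformation, $\bar\rho$ attracts *every* solution with admissible initial density and finite kinetic energy. If the initial density is comparable to $\bar\rho$, then the free boundary converges like $t^{-\beta}$, the density like $t^{-1/\gamma}$, and the velocity and the energy like $t^{-1-\beta}$, where

$$\beta:=\max\Big\{\frac{\gamma-1}{\gamma},\ \frac{\gamma-2}{2s\gamma}\Big\}.$$

A logarithmic correction appears when the two expressions coincide. These rates are optimal, and asymptotic stability fails for $1<\gamma\le2(1-s)$.

There are two main difficulties. For large data, the non-local force cannot be treated as a perturbation of its linearization. Moreover, relaxation becomes arbitrarily slow near the vacuum, so the rates are set by a shrinking boundary layer which interacts with the whole gas.

We close with some related work. Stabilization of large one-dimensional flows under a prescribed force, with vacuum in the limit, was studied by Penel-Straškraba [9]. Free boundary problems with gravity or Newtonian self-attraction were treated by Ducomet-Zlotnik [5] and Ou-Zeng [8], and Luo-Xin-Zeng [7] proved the local asymptotic stability of viscous Lane-Emden stars. In these problems, as in our endpoint case $s=1$, the force is local in Lagrangian variables. For the multidimensional Euler-Riesz system, Carrillo-Charles-Chen-Yuan [2] proved stability of minimizers, and instability by means of mass-preserving dilations. We use the same dilations to show that (1.5) is sharp. To our knowledge, [3] is the only earlier result on convergence to equilibrium for (1.1)-(1.3) with a singular Riesz potential. Our method is one-dimensional.

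Section 2 contains the Lagrangian formulation and the main theorems. Section 3 gives the lower-order and higher-order estimates, and Section 4 proves the theorems. The appendices treat the steady state and the auxiliary inequalities.

## 2. Lagrangian formulation and main results

We assume (1.5) everywhere except in Theorem 2.3(2).

### 2.1. Lagrangian formulation

Write $I=(-R,R)=\{\bar\rho>0\}$ and set

$$\bar p:=\bar\rho^\gamma,\qquad d(x):=R-|x|,\qquad m(x):=\int_{-R}^x\bar\rho.$$

Let $\gamma^*:=(2-2s)/(1-2s)$ if $s<1/2$, and $\gamma^*:=\infty$ otherwise. Proposition A.1 gives

$$\bar\rho\asymp\begin{cases}d^{1/(\gamma-1)},&\gamma<\gamma^*,\\ \big(d^{2s}\log(eR/d)\big)^{1/(\gamma-2)},&\gamma=\gamma^*,\\ d^{2s/(\gamma-2)},&\gamma>\gamma^*,\end{cases}\qquad|\bar\rho'|\le C\frac{\bar\rho}{d}.\tag{2.1}$$

Define

$$\delta(t):=\begin{cases}(1+t)^{-\beta},&\gamma\ne\gamma^*,\\(1+t)^{-\beta}\big(\log(e+t)\big)^{-1/(2s)},&\gamma=\gamma^*.\end{cases}$$

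This is the width of the boundary layer. Indeed, (2.1) shows for $t\ge1$ that

$$\bar p\asymp t^{-1}\ \text{ where }d\asymp\delta(t),\qquad|\{\bar p<t^{-1}\}|\le C\delta(t).\tag{2.2}$$

Let $\rho_0$ be admissible and $\rho_0^{1/2}u_0\in L^2$. By Galilean invariance we always assume $\int\xi\rho_0=\int\rho_0u_0=0$. Define $\eta_0$ on $I$ by $\int_{-\infty}^{\eta_0(x)}\rho_0=m(x)$. Since $\rho_0>0$ a.e. on its interval, $\eta_0$ is absolutely continuous. Thus

$$J_0:=\eta_0'\in L^1(I),\qquad\bar\rho/J_0=\rho_0\circ\eta_0\in L^\infty(I).$$

Set $v_0:=u_0\circ\eta_0$. Let $\eta(t,x)$ be the trajectory starting at $\eta_0(x)$, and put $J:=\eta_x$ and $v:=\eta_t$. The Eulerian quantities are recovered from

$$\rho(t,\eta)=\bar\rho/J,\qquad u(t,\eta)=v,\qquad a_\pm(t)=\eta(t,\pm R).$$

For $a<b$ in $I$, let $\langle\varphi\rangle=\langle\varphi\rangle_{a,b}$ be the mean of $\varphi$ over $(a,b)$, and set

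$$d\mu:=\bar\rho(a)\bar\rho(b)(b-a)^{-\kappa}\,da\,db,\qquad d\nu:=(b-a)\,d\mu.$$

The pressure, the attractive stress (1.4), and their difference become

$$P[J]:=\bar pJ^{-\gamma},\qquad Q[J](x):=\iint_{a<x<b}\langle J\rangle^{-\kappa}d\mu,\qquad f[J]:=P[J]-Q[J].$$

The problem (1.1)-(1.3) then reads

$$\bar\rho v_t=\sigma_x,\qquad\sigma:=\frac{v_x}{J}-f[J],\qquad\sigma(t,\pm R)=0,\qquad(\eta,v)|_{t=0}=(\eta_0,v_0).\tag{2.3}$$

The map $Q$ is order-reversing and homogeneous of degree $-\kappa$. The steady equation says $Q[1]=\bar p$. Moreover, $Q[\bar\rho]$ is bounded by $\iint_{0<m'<m''<M}(m''-m')^{-\kappa}dm'dm''<\infty$. Hence $P[J]$ and $Q[J]$ are bounded whenever $J\ge c\bar\rho$.

We shall use the operators

$$A\varphi(x):=\frac1{\bar p(x)}\iint_{a<x<b}\langle\varphi\rangle\,d\mu,\qquad L:=\bar p\,(\gamma-\kappa A).$$

Since $Q[1]=\bar p$, the value $A\varphi(x)$ is an average of $\varphi$ against a probability measure. Fubini's theorem gives

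$$\int_I\varphi(x)\iint_{a<x<b}\Gamma(a,b)\,d\mu\,dx=\iint\langle\varphi\rangle\Gamma\,d\nu,\qquad\int\bar p\,A\varphi=\iint\langle\varphi\rangle\,d\nu=\int\bar p\,\varphi.\tag{2.4}$$

In particular $\int\bar p\,\psi A\varphi=\iint\langle\psi\rangle\langle\varphi\rangle d\nu$. So $L$ is symmetric, and

$$(\gamma-\kappa)\int\bar p\varphi^2\le\int\varphi L\varphi\le\gamma\int\bar p\varphi^2,\qquad(\gamma-\kappa)\int\bar p|\varphi|\le\|L\varphi\|_1.\tag{2.5}$$

Finally, let $\mathcal V$ be the Hilbert space of those $h\in H^1_0(I)$ for which $\|h\|_{\mathcal V}^2:=\int h_x^2/\bar\rho<\infty$. It embeds compactly in $C(\bar I)$, and $|h|\le Cd^{1/2}\|h\|_{\mathcal V}$.

### 2.2. Main results

**Definition 2.1.** A function $\eta\in H^1(0,T;W^{1,1}(I))$ with $\eta(0)=\eta_0$ is a solution of (2.3) on $[0,T]$ if

1. $\log(J/J_0)\in L^\infty((0,T)\times I)$;
2. $\bar\rho^{1/2}v\in C([0,T];L^2)$, $v(0)=v_0$, and $J^{-1/2}v_x\in L^2((0,T)\times I)$;
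3. $\frac d{dt}\int\bar\rho v\varphi+\int\sigma\varphi_x=0$ in $\mathcal D'(0,T)$ for all $\varphi\in C^1(\bar I)$.

Taking $\varphi=1$ gives $\int\bar\rho v=\int\bar\rho\eta=0$. Hence $H(t,x):=\int_{-R}^x\bar\rho v$ belongs to $\mathcal V$, with $\|H\|_{\mathcal V}^2=\int\bar\rho v^2$. Condition 3 says that $H_t=\sigma$. Thus (2.3) is equivalent to

$$\partial_t\log J=H_t+f[J],\qquad\int J_t\varphi+(H,\varphi)_{\mathcal V}=0\quad\text{for all }\varphi\in\mathcal V,\tag{2.6}$$

where the second equation expresses $J_t=v_x$. We write $H_0$ for the initial value of $H$. The relative energy is

$$E:=\tfrac12\|H\|_{\mathcal V}^2+\mathcal F[\rho]-\mathcal F[\bar\rho].$$

**Theorem 2.1.** *Assume (1.5). Let $\rho_0$ be admissible and $\rho_0^{1/2}u_0\in L^2$. Then (2.3) has a unique global solution, and $\rho$ and $a_\pm$ are bounded uniformly in time. For each $t_0>0$, the quantities $\|\partial_\xi u\|_\infty$ and $\|\sigma\|_{\mathcal V}=\|\bar\rho^{1/2}v_t\|_2$ are bounded on $[t_0,\infty)$. In particular, for $t>0$ the equation holds a.e. and the boundary condition holds pointwise. As $t\to\infty$,*

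$$\|\eta-x\|_{W^{1,1}(I)}+\|v\|_{W^{1,1}(I)}\to0.$$

*Moreover $a_\pm\to\pm R$, $\|u\|_\infty\to0$, and $\rho\to\bar\rho$ in $L^r(\mathbb R)$ for $1\le r<\infty$.*

For the rates we assume that the initial density is comparable to the steady state:

$$J_0,\ 1/J_0\in L^\infty(I).\tag{2.7}$$

The quantity $N_0:=\|J_0-1\|_\infty+\|\bar\rho^{1/2}v_0\|_2$ may be arbitrarily large.

**Theorem 2.2.** *Assume in addition (2.7).*

*(1) For $t\ge0$ we have $\|\log J\|_\infty+\|\bar\rho^{1/2}v\|_2\le CN_0$. For $t\ge2$,*

$$\|\eta-x\|_\infty+\|\eta_x-1\|_1\le CN_0\,\delta(t),\tag{2.8}$$

$$\|v\|_\infty+\|v_x\|_1\le CN_0\,t^{-1}\delta(t),\tag{2.9}$$

$$E+\|\bar\rho^{\gamma/2}(\eta_x-1)\|_2^2\le CN_0^2\,t^{-1}\delta(t),\tag{2.10}$$

$$\|\rho(t,\eta)-\bar\rho\|_\infty\le CN_0\,t^{-1/\gamma},\qquad\|v_x\|_\infty\le CN_0\,t^{-1},\tag{2.11}$$

$$\|\bar\rho^{\gamma/2}v_x\|_2^2+\|\bar\rho^{1/2}v_t\|_2^2\le CN_0^2\,t^{-3}\delta(t).\tag{2.12}$$

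*The constant depends only on $s,\gamma,M$ and on upper bounds for $N_0$ and $\|1/J_0\|_\infty$.*

*(2) Let*

$$\mathcal E(t):=\|(\eta_x-1,v_x)\|_\infty^2+\|d\bar\rho^{1/2}\eta_{xx}\|_2^2+\|\bar\rho^{1/2}v_t\|_2^2.$$

*Suppose that $\sigma_0:=v_0'/J_0-f[J_0]\in\mathcal V$ and $\mathcal E(0)<\infty$, where $\bar\rho v_t(0):=\sigma_0'$. Then $\mathcal E(t)\le C\mathcal E(0)$ for all $t\ge0$, with $C$ depending also on an upper bound for $\mathcal E(0)$.*

The last theorem shows that the rates (2.8)-(2.11) and the range of $\gamma$ cannot be improved.

**Theorem 2.3.** *(1) Assume (1.5) and (2.7). Suppose that $J_0\ge1+c_0$ near both endpoints, or $J_0\le1-c_0$ near both endpoints, for some $c_0>0$. Then for large $t$,*

$$|a_\pm(t)\mp R|\ge c\,\delta(t),\qquad E\ge c\,t^{-1}\delta(t),\qquad\|\rho(t,\eta)-\bar\rho\|_\infty\ge c\,t^{-1/\gamma}.$$

*Moreover, $\|v\|_\infty$ is not $o(t^{-1}\delta(t))$, and $\|v_x\|_\infty$ is not $o(t^{-1})$.*

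*(2) Let $1<\gamma\le2(1-s)$ and let $\bar\rho$ be any steady state. If $0<\lambda\ne1$, no solution with data $(\eta_0,v_0)=(\lambda x,0)$ has a density converging to $\bar\rho$ in $L^1\cap L^2(\mathbb R)$, even modulo translations.*

**Remark 2.1.** The strong solutions of [3] satisfy Definition 2.1, so they coincide with ours. For $\gamma<\gamma^*$, which includes the range of [3], we have $d\bar\rho^{1/2}\asymp\bar\rho^{\gamma-1/2}$. Thus Theorem 2.2(2) extends the stability estimate [3, (2.17)], while (2.9), (2.10) and (2.12) improve [3, (2.18)-(2.19)]. We use no estimate from [3]. In particular we do not use the relation $\bar\rho\asymp d$ of [3, (B.1)], which agrees with (2.1) only for $\gamma=2$.

**Remark 2.2.** Without (2.7), convergence can be arbitrarily slow. Also, the exponents in (2.8) and (2.10) remain optimal under the extra condition $J_0(\pm R)=1$ imposed in [3]. See Remark 4.1.

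We now describe the proof. The first equation in (2.6) leads to a representation formula of Kazhikhov-Shelukhin type [6]. Such formulas are used in [7] and in [3, Lemma 3.4], where $\kappa/\gamma<1$ closes a small-data bootstrap. We combine it with the monotonicity and homogeneity of $Q$ to obtain a comparison principle for data of any size. The use of the steady equation together with Jensen's inequality comes from [1, 4], and its quadratic version (2.5) is essentially [3, (3.14)]. A nonlinear multiplier then gives the sharp energy decay. A duality argument with the linearized problem, in the spirit of the Aubin-Nitsche trick, converts this into sharp $L^1$ and pointwise rates.

*Notations.* We write $\|\cdot\|_r$ for the norm of $L^r(I)$, and $X\asymp Y$ for $cY\le X\le CY$. Constants are independent of time unless stated otherwise. The letter $K$ denotes a large constant and $\epsilon$ a small one.

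## 3. A priori estimates

All estimates are proved for a Galerkin approximation, on which every computation is justified. Let $\mathcal V_n$ be increasing finite-dimensional subspaces with dense union in $\mathcal V$. We seek $J=J_0e^\zeta$ and $H$, with $(\zeta,H)\in L^\infty\times\mathcal V_n$, solving (2.6) for $\varphi\in\mathcal V_n$. Initially, $\zeta=0$ and $H$ is the orthogonal projection of $H_0$.

The second equation reads $\int J(H_t+f)\varphi=-(H,\varphi)_{\mathcal V}$, and so determines $H_t\in\mathcal V_n$. Since $P[J_0]$ and $Q[J_0]$ are bounded, the map $\zeta\mapsto f[J_0e^\zeta]$ is smooth on $L^\infty$ and Lipschitz on bounded sets. We therefore have a smooth ODE in $L^\infty\times\mathcal V_n$, whose solution continues as long as it stays bounded.

We omit the index $n$; no constant depends on it. Put

$$q:=J-1,\qquad\theta:=J_t,\qquad g:=\theta/J,\qquad\sigma:=H_t,\qquad D:=\int Jg^2.$$

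Then, for $\varphi\in\mathcal V_n$,

$$g=\sigma+f,\qquad\int\theta\varphi=-(H,\varphi)_{\mathcal V},\qquad\int\theta_t\varphi=-(\sigma,\varphi)_{\mathcal V}.\tag{3.1}$$

Choosing $\varphi=H$ and $\varphi=\sigma$ gives

$$\|H\|_{\mathcal V}\le C\|\theta\|_1,\qquad\|\sigma\|_{\mathcal V}\le C\|\theta_t\|_1.\tag{3.2}$$

### 3.1. Lower-order estimates

#### 3.1.1. Energy and uniform bounds

Let $w(j):=\int_1^jr^{-\kappa}dr$. Since $W(lj)-W(l)=l^{1-\kappa}w(j)$ for $l,j>0$, we have

$$\mathcal F[\rho]-\mathcal F[\bar\rho]=F[J]:=\int\bar p\,\frac{J^{1-\gamma}-1}{\gamma-1}+\iint w(\langle J\rangle)\,d\nu.$$

**Lemma 3.1.** *We have $E'=-D$ and*

$$0\le\int\bar p\int_1^J(r^{-\kappa}-r^{-\gamma})\,dr\,dx\le F[J]\le\int\bar p\int_1^J(1-r^{-\gamma})\,dr\,dx.\tag{3.3}$$

*Proof.* By (2.4), $\frac d{dt}F=-\int f\theta$. By (3.1), $(H,\sigma)_{\mathcal V}=-\int\sigma\theta$. Adding these gives $E'=-\int g\theta=-D$. Since $w$ is concave, $\langle w(J)\rangle\le w(\langle J\rangle)\le\langle J\rangle-1$. Integrating against $\nu$ and using (2.4) gives (3.3). $\square$

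It follows that $\|H\|_\infty\le h_*:=CE(0)^{1/2}$. The function $G:=(Je^{-H})^\gamma$ satisfies $G_t=\gamma Gf$, that is,

$$G_t=\gamma\big(\bar pe^{-\gamma H}-Q[J]\,G\big).\tag{3.4}$$

**Lemma 3.2.** *Let $0<\Lambda\in L^1(I)$ and $C_*:=\exp(2\gamma h_*/(\gamma-\kappa))$.*

*(i) If $J_0\le\Lambda$ and $P[\Lambda]\le Q[\Lambda]$, then $J\le C_*\Lambda$.*

*(ii) If $J_0\ge\Lambda$ and $P[\Lambda]\ge Q[\Lambda]$, then $J\ge\Lambda/C_*$.*

*The approximate solution is global, and*

$$c\bar\rho\le J\le C\Lambda_0,\qquad P+Q\le C,\qquad\text{where }\Lambda_0:=J_0+\bar\rho\,\big(m(M-m)\big)^{-1/\gamma}\in L^1.\tag{3.5}$$

*Under (2.7), we also have $\|\log J\|_\infty+\|q\|_\infty+\|H\|_{\mathcal V}\le CN_0$.*

*Proof.* (i) Fix a compact interval of existence $[0,T]$ and put $\lambda:=\max\{1,\sup_{[0,T]\times I}J/\Lambda\}<\infty$. Then

$$Q[J]\ge\lambda^{-\kappa}Q[\Lambda]\ge\lambda^{-\kappa}\bar p\Lambda^{-\gamma}.$$

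By (3.4), $G_t\le\gamma\bar p\,(e^{\gamma h_*}-\lambda^{-\kappa}\Lambda^{-\gamma}G)$. The bound $G\le e^{\gamma h_*}\lambda^\kappa\Lambda^\gamma$ holds initially and therefore persists. Hence $\lambda^\gamma\le e^{2\gamma h_*}\lambda^\kappa$, which is $\lambda\le C_*$.

(ii) Take $\lambda:=\min\{1,\inf J/\Lambda\}>0$. The same argument gives $G\ge e^{-\gamma h_*}\lambda^\kappa\Lambda^\gamma$, and hence $\lambda\ge1/C_*$.

We now choose barriers. The function $\Lambda_0$ is integrable because $\bar\rho\,dx=dm$ and $\gamma>1$. Moreover,

$$P[K\Lambda_0]\le K^{-\gamma}m(M-m),\qquad Q[K\Lambda_0]\ge(K\|\Lambda_0\|_1)^{-\kappa}m(M-m).$$

So (i) applies to $K\Lambda_0$ for large $K$. Similarly, $P[\epsilon\bar\rho]=\epsilon^{-\gamma}$ and $Q[\epsilon\bar\rho]\le C\epsilon^{-\kappa}$, so (ii) applies to $\epsilon\bar\rho$ for small $\epsilon$. This proves (3.5). It follows that $\|\zeta\|_\infty\le2h_*+Ct$, so the solution is global.

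Under (2.7), use the constant barriers $\exp(\pm\|\log J_0\|_\infty)$, and note that $E(0)\le CN_0^2$ by (3.3). $\square$

Under (2.7), therefore, $J$ stays in a fixed compact subset of $(0,\infty)$. Taylor's formula and (3.3) give

$$F\asymp\int\bar pq^2,\quad|Q-\bar p|\le C\bar pA|q|,\quad|f|\le C\bar p(|q|+A|q|),\quad|f+Lq|\le C\bar p(q^2+Aq^2).\tag{3.6}$$

#### 3.1.2. Energy decay and pointwise decay

**Lemma 3.3.** *Under (2.7),*

$$\|q(t)\|_2^2+(1+t)E(t)+\int_t^\infty E\le CN_0^2\,\delta(t),\qquad t\ge0.$$

*Proof.* Set $\phi(j):=j^\gamma-j$ and $\Phi(j):=\int_1^j(r^{\gamma-1}-1)\,dr$. Multiplying $g=H_t+f$ by $\phi(J)$ gives

$$\frac d{dt}\int\big(\Phi(J)-\phi(J)H\big)=\int\phi(J)f-\int\phi'(J)\theta H.$$

By (3.2), the last integral is at most $CD$ in absolute value. For every $j>0$,

$$\phi(j)j^{-\kappa}=(\gamma-1)\int_1^j(j/r)^{\gamma-\kappa}r^{-\kappa}dr\ge(\gamma-1)w(j).$$

Since $\phi$ is convex, this and (2.4) yield

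$$\int\phi(J)f=\int\bar p(1-J^{1-\gamma})-\iint\langle\phi(J)\rangle\langle J\rangle^{-\kappa}d\nu\le-(\gamma-1)F.$$

Let $Y:=\int(\Phi(J)-\phi(J)H)+KE$. We have $\Phi(J)\asymp q^2$, $|\phi(J)|\le C|q|$ and $\|H\|_{\mathcal V}^2\le CD$. For large $K$ it follows that

$$Y\asymp\|q\|_2^2+E,\qquad Y'\le-cE.$$

Lemma B.4 gives $Y\le CN_0^2\delta$. Finally, $\int_t^\infty E\le CY(t)$, and $tE(t)\le2\int_{t/2}^tE$ because $E$ decreases. $\square$

The next lemma will be used twice. Its hypothesis holds for $r=2$ by Lemma 3.3.

**Lemma 3.4.** *Assume (2.7). Let $r\in\{1,2\}$, and suppose that $\int\bar p|q|^r+\|H\|_\infty^r\le CN_0^r\delta(t)/(1+t)$ for $t\ge0$. Then*

$$\bar p\,(|q|^r+A|q|^r)\le\frac{CN_0^r}{1+t}.$$

*Proof.* Let $X:=\sup_{t\le T}(1+t)\|\bar p|q|^r\|_\infty<\infty$. Where $d\ge\delta(t)$, apply Lemma B.3. Where $d<\delta(t)$, use $\bar p\le C/(1+t)$ and $|q|\le CN_0$. In both cases,

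$$\bar p\,(A|q|^r+|H|^r)\le\frac B{1+t},\qquad B:=C\epsilon^{2s}X+C_\epsilon N_0^r.\tag{3.7}$$

Rewrite (3.4) as $(G-1)_t+\gamma Q(G-1)=\gamma(\bar pe^{-\gamma H}-Q)$. Since $Q\ge c\bar p$, (3.6) and (3.7) show that $U:=|G-1|^r$ satisfies

$$U_t+c\bar pU\le\frac{CB}{1+t}.$$

Integration from $t/2$ to $t$ gives

$$\bar pU\le CN_0^r\,\bar pe^{-c\bar pt/2}+\frac{CB}{1+t}\le\frac{C(N_0^r+B)}{1+t}.$$

Since $|q|^r\le C(U+|H|^r)$, we obtain $X\le C\epsilon^{2s}X+C_\epsilon N_0^r$. Fixing $\epsilon$ small gives $X\le CN_0^r$, and (3.7) completes the proof. $\square$

### 3.2. Higher-order estimates

We begin with a smoothing estimate which does not require (2.7).

**Lemma 3.5.** *We have*

$$\frac d{dt}\|\sigma\|_{\mathcal V}^2+\int J\sigma_t^2\le CD\,(1+\|\sigma\|_{\mathcal V}^2).\tag{3.8}$$

*Let $B_0:=E(0)+\sup_t\|f\|_\infty^2$. For $t\ge t_0>0$,*

$$\|\sigma(t)\|_{\mathcal V}^2+\int_t^\infty\Big(\|\sigma\|_{\mathcal V}^2+\int J\sigma_t^2\Big)\le C(t_0)\big(B_0e^{-ct}+E(t/2)\big).\tag{3.9}$$

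*Proof.* Put $S_0:=\int J\sigma^2$ and $S_1:=\|\sigma\|_{\mathcal V}^2$. The last equation in (3.1) reads

$$\int J(\sigma_t+f_t+g^2)\varphi+(\sigma,\varphi)_{\mathcal V}=0.$$

By (3.5) and Lemma B.2,

$$\int J\le C,\qquad\int Jf_t^2\le CD,\qquad\|g\|_\infty^2\le C(1+S_1).$$

Taking $\varphi=\sigma_t$ gives $S_1'+\int J\sigma_t^2\le\int J(f_t+g^2)^2$, which proves (3.8). Taking $\varphi=\sigma$ gives

$$\tfrac12S_0'+S_1=-\int J\sigma\big(f_t+g(f+\sigma/2)\big)\le CS_1^{1/2}D^{1/2}(1+S_0)^{1/2}.$$

Hence

$$S_0'+S_1\le CD(1+S_0).\tag{3.10}$$

Now $\int_0^\infty D\le E(0)$ and $S_0\le2D+CB_0$. Apply Gronwall's inequality to (3.10) and average over starting times in an interval of length $t_0/4$. This gives $S_0(t)+\int_t^\infty S_1\le C(t_0)B_0$ for $t\ge t_0/4$. The same argument for (3.8) gives $S_1\le C(t_0)B_0$ for $t\ge t_0/2$.

Since $S_0\le CS_1$, the sum $S:=S_0+S_1$ satisfies

$$S'+cS+\int J\sigma_t^2\le C(t_0)D,\qquad t\ge t_0/2.$$

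Integrating first over $(t/2,t)$ and then over $(t,\infty)$ proves (3.9). $\square$

**Lemma 3.6.** *Assume (2.7), and set $E_1:=\int\theta L\theta+\|\sigma\|_{\mathcal V}^2$. For $t\ge1$,*

$$D\le CN_0^2\,t^{-2}\delta(t),\qquad E_1(t)+\int_t^{2t}\|\theta_t\|_2^2\le CN_0^2\,t^{-3}\delta(t).$$

*Proof.* Differentiating $g=\sigma+f$ gives

$$\theta_t/J+L\theta=\sigma_t+\mathcal R,\tag{3.11}$$

where

$$\mathcal R:=g^2+f_t+L\theta=g^2+\gamma\bar p(1-J^{-\gamma-1})\theta+\kappa\iint_{a<x<b}(\langle J\rangle^{-\kappa-1}-1)\langle\theta\rangle\,d\mu.$$

Using $g^2=g(\sigma+f)$, (3.6) and the Cauchy-Schwarz inequality, we find

$$|\mathcal R|+g^2\le C|\sigma\theta|+C\bar p\,(q^2+Aq^2)^{1/2}(\theta^2+A\theta^2)^{1/2}.$$

Put $\omega:=D+(1+t)^{-1}$. By (2.4), (2.5) and Lemma 3.4 with $r=2$,

$$\big\||\mathcal R|+g^2\big\|_2^2\le C\omega E_1,\qquad\|\mathcal R\|_1^2\le C(D+E)E_1.\tag{3.12}$$

Multiply (3.11) by $\theta_t$ and use $\int\theta_t\sigma_t=-(\sigma,\sigma_t)_{\mathcal V}$. This gives

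$$E_1'+c\|\theta_t\|_2^2\le C\omega E_1.\tag{3.13}$$

Multiplying (3.11) by $\theta$ instead gives

$$\frac d{dt}\Big(\frac D2-\int\sigma\theta\Big)+E_1=2\|\sigma\|_{\mathcal V}^2+\int\Big(\mathcal R-\frac{g^2}2\Big)\theta\le C\|\theta_t\|_2^2+\frac{E_1}2+C\omega D,$$

where we used (3.2) and (3.12). For large $K$, the function $Z:=D/2-\int\sigma\theta+KE_1$ therefore satisfies

$$Z\asymp D+\|\sigma\|_{\mathcal V}^2,\qquad Z'+\tfrac12E_1\le C\omega Z.\tag{3.14}$$

Note that $\int_{t/2}^{2t}\omega\le C$. So any nonnegative functions with $X'+X_1\le C\omega X$ obey

$$X(t)+\int_t^{2t}X_1\le\frac Ct\int_{t/2}^tX.\tag{3.15}$$

Since $B_0\le CN_0^2$, Lemmas 3.1, 3.3 and 3.5 give $\int_t^\infty Z\le CN_0^2t^{-1}\delta(t)$ for $t\ge1/4$. Applying (3.15) to (3.14) yields

$$Z(t)+\int_t^{2t}E_1\le CN_0^2t^{-2}\delta(t),\qquad t\ge1/2.$$

Applying (3.15) to (3.13) finishes the proof. $\square$

To obtain $L^1$ rates we use the linearized system, which is a linear ODE for $(y,h)\in L^\infty\times\mathcal V_n$:

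$$\psi=y+h,\qquad y_\tau=-L\psi,\qquad\int\psi_\tau\varphi=-(h,\varphi)_{\mathcal V}\quad(\varphi\in\mathcal V_n).\tag{3.16}$$

**Lemma 3.7.** *If $\|y(0)\|_\infty\le1$ and $\|h(0)\|_2\le1$, then for $T\ge1$,*

$$\int_0^T\|\psi\|_\infty^2\,d\tau\le CT,\qquad\|y(T)\|_2^2+\|h(T)\|_2^2\le C\delta(T).$$

*Proof.* Taking $\varphi=h$ gives

$$\frac12\frac d{d\tau}\big(\|y\|_2^2+\|h\|_2^2\big)+\|h\|_{\mathcal V}^2=\int(h-y)L\psi.$$

Since $L$ is bounded on $L^2$, we get $\int_0^1\|h\|_{\mathcal V}^2\le C$. Since $L$ is bounded on $L^\infty$, it follows that $\|y\|_\infty\le C$ on $[0,1]$. Choose $\tau_0\in(0,1)$ with $\|h(\tau_0)\|_{\mathcal V}\le C$.

Taking $\varphi=h_\tau$ shows that $\tilde E:=\frac12(\|h\|_{\mathcal V}^2+\int\psi L\psi)$ satisfies $\tilde E'=-\|\psi_\tau\|_2^2$. Thus $\|h\|_\infty\le C$ for $\tau\ge\tau_0$. Next,

$$y_\tau+\gamma\bar py=\bar p\,\big(\kappa Ay-(\gamma-\kappa A)h\big).$$

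Hence $X:=\sup_{[\tau_0,T]}\|y\|_\infty$ satisfies $X\le C+(\kappa/\gamma)X$. So $\|\psi\|_\infty\le C$ for $\tau\ge\tau_0$, which proves the first estimate.

Finally,

$$\frac d{d\tau}\int\big(\tfrac12\psi^2-\psi h\big)=-\int\psi L\psi+\|h\|_{\mathcal V}^2,\qquad\|h\|_{\mathcal V}\le C\|\psi_\tau\|_2.$$

Therefore $Y:=\int(\frac12\psi^2-\psi h)+K\tilde E$ satisfies $Y\asymp\|\psi\|_2^2+\tilde E$ and $Y'\le-c\tilde E$. Lemma B.4, started at $\tau_0$, gives the second estimate. $\square$

**Lemma 3.8.** *Under (2.7), for $t\ge2$,*

$$\|\theta\|_1+\|\sigma\|_2+\|H\|_{\mathcal V}+\int\bar p|q|\le CN_0\,t^{-1}\delta(t).$$

*Proof.* By (3.11),

$$\theta_t-\sigma_t+L\theta=\mathcal N:=\mathcal R+q\theta_t/J.$$

Lemmas 3.3 and 3.6 and (3.12) give

$$\int_{t/2}^t\|\mathcal N\|_1^2\le C\int_{t/2}^t\Big((D+E)E_1+\|q\|_2^2\|\theta_t\|_2^2\Big)\le CN_0^2\,t^{-3}\delta(t)^2.$$

Fix $t$. Solve (3.16) with $y(0)=\operatorname{sgn}(\theta-\sigma)(t)$ and $h(0)=-\sigma(t)/\|\sigma(t)\|_2$, taking $h(0)=0$ if $\sigma(t)=0$. Define

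$$\Pi(t'):=\int\Big((\theta-\sigma)(t')\,y(t-t')-\sigma(t')\,h(t-t')\Big).$$

Substituting $\sigma_t=\theta_t+L\theta-\mathcal N$ and $h_\tau=\psi_\tau+L\psi$, we find

$$\Pi'=\int\mathcal N\psi+\int(\theta L\psi-\psi L\theta)+\int(\sigma\psi_\tau-\theta_th)=\int\mathcal N\psi.$$

The last equality holds because $L$ is symmetric and $\int\sigma\psi_\tau=-(h,\sigma)_{\mathcal V}=\int\theta_th$.

Lemmas 3.6 and 3.7 give $|\Pi(t/2)|\le CN_0t^{-1}\delta(t)$. Consequently,

$$\|(\theta-\sigma)(t)\|_1+\|\sigma(t)\|_2=\Pi(t)\le|\Pi(t/2)|+Ct^{1/2}\Big(\int_{t/2}^t\|\mathcal N\|_1^2\Big)^{1/2}\le CN_0t^{-1}\delta(t).$$

This bounds $\|\theta\|_1$, and also $\|f\|_1=\|\theta/J-\sigma\|_1$. The bound on $H$ follows from (3.2). Finally, (2.5) and (3.6) give $(\gamma-\kappa)\int\bar p|q|\le\|Lq\|_1\le\|f\|_1+CE$. $\square$

The last estimate concerns spatial regularity.

**Lemma 3.9.** *Assume (2.7) and $d\bar\rho^{1/2}J_0'\in L^2$. Then for all $t\ge0$,*

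$$\|d\bar\rho^{1/2}J_x\|_2\le C\big(\|d\bar\rho^{1/2}J_0'\|_2+N_0\big).$$

*Proof.* Put $z:=\log J$. The local maximal operator $\mathcal M$ of Lemma B.5 is bounded on $L^2(\bar\rho^kdx)$ for each $k$. To see this, apply the maximal theorem on each dyadic layer $d\asymp2^{-j}$, where $\bar\rho$ is comparable to a constant.

We first check that the norm is finite. For $z$ in bounded subsets of $L^\infty$, Lemma B.5 gives

$$\|d\bar\rho^{1/2}\partial_xf[e^z]\|_2\le C\big(1+\|d\bar\rho^{1/2}z_x\|_2\big).$$

With $H$ given, the Picard iterates for $z_t=H_t+f[e^z]$ converge in $L^\infty$ on short time intervals, whose length depends only on the $L^\infty$ bounds. By the displayed inequality they stay bounded in the weighted norm. Thus $d\bar\rho^{1/2}z_x\in L^\infty(0,T;L^2)$ for every $T$.

Now $X:=d\cdot(z-H)_x$ satisfies $X_t=d\cdot f_x$. Use Lemma B.5, $P\ge c\bar p$ and Young's inequality, and fix $\epsilon$ small enough to absorb the term containing $\mathcal MX$. We obtain

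$$\frac d{dt}\int\bar\rho X^2+c\int\bar\rho\,\bar pX^2\le C\|H\|_{\mathcal V}^2+C\int\bar pq^2\le CE.$$

The result follows because $\int_0^\infty E\le CN_0^2$ by Lemma 3.3. $\square$

## 4. Proof of main theorems

### 4.1. Proof of Theorem 2.1

*Existence.* We use the following compactness result [10, Corollary 4]. If $X_0\Subset X_1\hookrightarrow X_2$ are Banach spaces, then a set bounded in $L^\infty(0,T;X_0)$, with time derivatives bounded in $L^2(0,T;X_2)$, is relatively compact in $C([0,T];X_1)$. We apply it with $\mathcal V\Subset C(\bar I)\hookrightarrow L^2(J_0dx)$.

By Lemmas 3.1 and 3.2, a subsequence of $H^n$ converges uniformly on each $[0,T]\times\bar I$. Since

$$\zeta^n=H^n-H^n(0)+\int_0^tf[J_0e^{\zeta^n}],$$

Gronwall's inequality shows that $\zeta^n$ converges in $C([0,T];L^\infty)$. By Lemma 3.5 and the same compactness result, $\sigma^n$ converges uniformly on each $[t_0,T]\times\bar I$. Hence so does $g^n=\sigma^n+f^n$. The limit solves (2.6) and inherits the bounds of Section 3 by lower semicontinuity.

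For $t>0$, $H$ is locally Lipschitz with values in $\mathcal V$. At $t=0$, strong continuity follows from weak continuity, the inequality $E(t)\le E(0)$, and the continuity of $F[J(t)]$. Thus $v:=H_x/\bar\rho$ and $\eta:=\eta_0+\int_0^tv$ define a solution. The stated bounds follow from (3.5) and (3.9).

*Uniqueness.* Consider two solutions on $[0,T]$; constants may now depend on $T$. Put $\zeta:=\log(J_1/J_2)$ and $\Theta:=\int_0^t(H_1-H_2)$, and let $\|\cdot\|_*$ be the norm of $L^2(J_0dx)$. Integrating (2.6) in time gives

$$\Theta_t=\zeta-\int_0^t(f_1-f_2),\qquad\int(J_1-J_2)\varphi+(\Theta,\varphi)_{\mathcal V}=0.$$

Lemma B.2, applied along $\lambda\mapsto J_2e^{\lambda\zeta}$, gives $\|f_1-f_2\|_*\le C\|\zeta\|_*$. Also $J_1-J_2=\tilde J\zeta$ with $\tilde J\asymp J_0$. Taking $\varphi=\Theta_t$, we obtain

$$\frac d{dt}\|\Theta\|_{\mathcal V}^2+c\|\zeta\|_*^2\le C\int_0^t\|\zeta\|_*^2.$$

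Integration in time and Gronwall's inequality give $\zeta=0$ and $\Theta=0$.

*Convergence.* By Lemmas 3.1 and 3.5, (3.2) and (3.5), both $H$ and $\sigma$ lie in $(L^2\cap L^\infty)(1,\infty;\mathcal V)$, with time derivatives in $L^2(1,\infty;L^2(\bar\rho\,dx))$. They therefore tend to zero in $L^2(\bar\rho\,dx)$. By the compact embedding of $\mathcal V$, they tend to zero uniformly.

Define $J^+:=\limsup_{t\to\infty}J$ and $J^-:=\liminf_{t\to\infty}J$ pointwise. By (3.5), $c\bar\rho\le J^-\le J^+\le C\Lambda_0$. These bounds allow us to apply Fatou's lemma in both directions, first to $\langle J\rangle$ and then to $Q$. We get

$$Q[J^+]\le\liminf_{t\to\infty}Q[J]\le\limsup_{t\to\infty}Q[J]\le Q[J^-].$$

For fixed $x$, the linear equation (3.4) now gives

$$(J^+)^\gamma\le\bar p/Q[J^+],\qquad(J^-)^\gamma\ge\bar p/Q[J^-].$$

Lemma B.1 yields $J^+\le1\le J^-$. Hence $J\to1$ and $f\to0$ a.e. By (3.5) and dominated convergence, $\|q\|_1\to0$ and $\|v_x\|_1=\|J(\sigma+f)\|_1\to0$. Since $\eta-x$ and $v$ have zero mean against $\bar\rho$,

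$$\|\eta-x\|_\infty\le\|q\|_1,\qquad\|v\|_\infty\le\|v_x\|_1.\tag{4.1}$$

Uniform convergence of $\eta$ and boundedness of $\rho$ imply $\rho\rightharpoonup\bar\rho$ in $L^2(\mathbb R)$. Also $\int\rho^2d\xi=\int\bar\rho^2/J\,dx\to\int\bar\rho^2$, so the convergence is strong. The uniform bounds on $\rho$ and its support extend it to every finite $r\ge1$. $\square$

### 4.2. Proof of Theorem 2.2

(1) The uniform bound is Lemma 3.2. Estimates (2.10) and (2.12) follow from Lemmas 3.3 and 3.6. Lemma 3.8 and (4.1) give (2.9). Since $\|q(t)\|_1\le\int_t^\infty\|\theta\|_1$, they also give (2.8).

By Lemma 3.8, and the uniform bound for $t\le2$, Lemma 3.4 applies with $r=1$. Together with (3.6), it gives

$$\bar p|q|+|f|\le\frac{CN_0}{1+t}.\tag{4.2}$$

Now $|\bar\rho/J-\bar\rho|\le C(\bar p|q|)^{1/\gamma}|q|^{1-1/\gamma}$ and $|v_x|\le C(|\sigma|+|f|)$. So (2.11) follows from (4.2) and (2.12).

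(2) By uniqueness, we may choose the Galerkin spaces so that $H_0,\sigma_0\in\mathcal V_1$. At $t=0$ the Galerkin equation then gives $\int J_0(\sigma^n(0)-\sigma_0)\varphi=0$ for all $\varphi\in\mathcal V_n$. Hence $\sigma^n(0)=\sigma_0$. Gronwall's inequality in (3.8) yields

$$\|\sigma\|_{\mathcal V}^2\le C\big(\|\sigma_0\|_{\mathcal V}^2+N_0^2\big).$$

We also have $\|v_x\|_\infty\le C(\|\sigma\|_{\mathcal V}+\|q\|_\infty)$ and $N_0^2\le C\mathcal E(0)$. Lemmas 3.2 and 3.9 control the remaining terms of $\mathcal E(t)$. $\square$

### 4.3. Proof of Theorem 2.3

(1) We treat the case $J_0\ge1+c_0$ near the endpoints. The other case follows by reversing the inequalities. Integrating (2.6), with $|f|\le C\bar p$ and $|H|\le Cd^{1/2}$, gives

$$|\log(J/J_0)|\le C(d^{1/2}+t\bar p).\tag{4.3}$$

By (2.1), $t\bar p\le C\epsilon^{1/(2\beta)}$ where $d<\epsilon\delta(t)$. So for a fixed small $\epsilon$ and all large $t$,

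$$q\ge c\quad\text{and}\quad\bar p\asymp t^{-1}\qquad\text{on }\Omega_t:=\{\epsilon\delta(t)/2<d<\epsilon\delta(t)\}.$$

This proves the lower bounds for the energy and the density.

By (4.2), $|q(Kt)|\le C/K$ on $\Omega_t$. For a fixed large $K$ it follows that $\int_t^{Kt}\|v_x\|_\infty\ge c/2$. Thus $\|v_x\|_\infty$ is not $o(t^{-1})$.

For the free boundary we must exclude cancellation by the negative part $q_-$. We claim that

$$\ell:=\limsup_{t\to\infty}\|(\log J)_-\|_\infty=0.$$

Given $\epsilon'>0$, choose $T$ such that $|H|\le\epsilon'$ and $J\ge e^{-\ell-\epsilon'}$ for $t\ge T$. Then $Q\le e^{\kappa(\ell+\epsilon')}\bar p$. With $G_*:=e^{-\gamma\epsilon'-\kappa(\ell+\epsilon')}$, equation (3.4) implies

$$(G_*-G(t))_+\le(G_*-G(T))_+\,e^{-\gamma\bar p\,(t-T)}.$$

By (4.3), $J(T)>1$ near the endpoints, so the right side vanishes there. Elsewhere it tends to zero uniformly. Since $H\to0$, we obtain $\ell\le\epsilon'+(\kappa/\gamma)(\ell+\epsilon')$. Letting $\epsilon'\to0$ proves the claim.

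For fixed $K$, split $I$ according to whether $\bar p<K/t$. By (2.2) and Lemma 3.8,

$$\int q_-\le C\|q_-\|_\infty\,\delta(t/K)+CK^{-1}\delta(t).$$

Letting first $t$ and then $K$ tend to infinity shows that $\int q_-=o(\delta(t))$. Integrating by parts in $\int\bar\rho(\eta-x)=0$ gives

$$M(a_+-R)=\int mq,\qquad-M(a_-+R)=\int(M-m)q.$$

Each integral receives at least $c\delta(t)$ from $\Omega_t$, and its negative part is $o(\delta(t))$. This proves the lower bound for $a_\pm$. Since $|a_+-R|\le\int_t^\infty\|v\|_\infty$, the norm $\|v\|_\infty$ is not $o(t^{-1}\delta(t))$.

(2) The formulation (2.6), the identities (2.4), and the uniqueness proof use neither $\gamma>\kappa$ nor (2.1).

If $\gamma=\kappa$, then $f[\lambda]=\bar p(\lambda^{-\gamma}-\lambda^{-\kappa})=0$. The solution is therefore stationary, and its density is not a translate of $\bar\rho$.

Let $\gamma<\kappa$. Every solution satisfies $E'=-D$. To see this, divide the identity

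$$\|H(t+\tau)\|_{\mathcal V}^2-\|H(t)\|_{\mathcal V}^2=-\int\big(\theta(t+\tau)+\theta(t)\big)\big(H(t+\tau)-H(t)\big)$$

by $\tau$, let $\tau\to0$ in $L^1_{\rm loc}(dt)$, and argue as in Lemma 3.1. Hence, for all $t$,

$$\mathcal F[\rho(t)]-\mathcal F[\bar\rho]\le F[\lambda]=\Big(\int\bar p\Big)\int_1^\lambda(r^{-\kappa}-r^{-\gamma})\,dr<0.$$

Here $\gamma<2$ and $W\in L^1+L^\infty$, so $\mathcal F$ is continuous on $L^1\cap L^2$. It is also translation invariant. This excludes convergence. $\square$

**Remark 4.1.** We justify Remark 2.2. If $1\le J_0\in L^1$, Lemma 3.2(ii) gives $J\ge c$, and so $Q\le C\bar p$. By (2.6), $J\ge cJ_0$ where $d<\delta(t)$. For large $t$, therefore,

$$2\|\eta-x\|_\infty\ge c\int_{R-\delta(t)}^RJ_0\,dx-\delta(t).$$

A suitable integrable $J_0$ makes the right side decay as slowly as we wish.

Next let $\gamma<\gamma^*$ and $J_0=1+\epsilon(R^2-x^2)^\alpha$, with $\alpha$ and $\epsilon$ small. Choose $v_0$ odd so that $\sigma_0=0$. These data are symmetric, satisfy $J_0(\pm R)=1$, and have $\mathcal E(0)\le C\epsilon^2$. For any $\beta'>\beta/(1-\alpha\beta)$, (4.3) gives $q\ge cd^\alpha$ on $\{d<t^{-\beta'}\}$ for large $t$. Hence

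$$\|\eta-x\|_\infty\ge ct^{-\beta'(1+\alpha)},\qquad E\ge ct^{-\beta'(1+2\alpha+1/\beta)}.$$

These exponents can be made arbitrarily close to $\beta$ and $1+\beta$.

## Appendix A. Stationary states

For $s<1/2$, existence for $\gamma<\gamma^*$ and uniqueness in a Hölder class are proved in [4]. The exponent $2s/(\gamma-2)$ is the one to which the regularity bootstrap of that paper leads. We need two-sided boundary estimates in the whole range (1.5), and obtain them by a contraction argument in Thompson's metric [11].

**Proposition A.1.** *Under (1.5) there is a unique steady state of mass $M$ with center of mass zero. It is even and satisfies (2.1).*

*Proof.* Regard the specific volume $V=1/\bar\rho$ as a function of $m\in(0,M)$. The steady equation is $V=\mathcal T[V]$, where

$$\mathcal T[V](m)^{-\gamma}:=\int_0^m\int_m^M\Big(\int_{m'}^{m''}V\Big)^{-\kappa}dm''\,dm'.$$

Let $\chi(m):=m^{-\alpha}(\log(eM/m))^{-\alpha'}$ and $V_*(m):=\chi(\min\{m,M-m\})$, where

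$$(\alpha,\alpha'):=\begin{cases}(1/\gamma,\ 0),&\gamma<\gamma^*,\\(1/\gamma,\ 1/(\gamma-\kappa)),&\gamma=\gamma^*,\\((2-\kappa)/(\gamma-\kappa),\ 0),&\gamma>\gamma^*.\end{cases}$$

In each case $0<\alpha<1$. Thus $\int_{m'}^{m''}V_*\asymp(m''-m')\chi(m'')$ for $m''\le3M/4$. For $m\le M/2$, split the $m''$ integral at $3m/2$ and $3M/4$, and use $\kappa<2$. This gives

$$\mathcal T[V_*](m)^{-\gamma}\asymp m\int_m^M\big(r\chi(r)\big)^{-\kappa}dr.$$

The number $\kappa(1-\alpha)$ is less than, equal to, or greater than $1$ in the three cases. Accordingly, the right side is comparable to

$$m,\qquad m\big(\log(eM/m)\big)^{1+\kappa\alpha'},\qquad m^{2-\kappa+\kappa\alpha}.$$

By the choice of $(\alpha,\alpha')$, this equals $\chi(m)^{-\gamma}$ in each case. By symmetry, $\mathcal T[V_*]\asymp V_*$ on $(0,M)$.

The Borel functions comparable to $V_*$ form a complete metric space under $\operatorname{dist}(V_1,V_2):=\sup|\log(V_1/V_2)|$. The map $\mathcal T$ is order-preserving and homogeneous of degree $\kappa/\gamma$. It therefore maps this space to itself and contracts distances by the factor $\kappa/\gamma$. Its fixed point $V$ is symmetric about $M/2$.

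Setting $x=\int_{M/2}^mV$ and $\bar\rho(x)=1/V(m)$ defines an even steady state. For $m\le M/2$ we have $d\asymp m\chi(m)$ and $\bar\rho\asymp1/\chi(m)$. Eliminating $m$ gives the first part of (2.1).

For the derivative bound, let $\pi$ be an increasing bi-Lipschitz bijection of $[0,M]$ with $|\log\pi'|\le\epsilon$. Changing variables in the three integrals defining $\mathcal T$ gives

$$\operatorname{dist}(\mathcal T[V\circ\pi],V\circ\pi)\le\frac{2+\kappa}\gamma\,\epsilon.$$

By contraction, $\operatorname{dist}(V\circ\pi,V)\le(2+\kappa)\epsilon/(\gamma-\kappa)$. Choose $\pi$ with two linear pieces, sending a given point to a nearby one. It follows that $\log V$ is locally Lipschitz, with $|(\log V)'|\le C/\min\{m,M-m\}$. Since $\min\{m,M-m\}\asymp d\bar\rho$, this is $|\bar\rho'|\le C\bar\rho/d$.

Finally, any other steady state corresponds, as in Section 2.1, to some $J\in L^1$ with $J\ge c\bar\rho$ and $P[J]=Q[J]$. Lemma B.1 gives $J=1$. $\square$

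**Remark A.1.** For $s<1/2$, $\gamma>2(1-s)$ and $M=1$, [4, Theorem 1] states that $\mathcal F$ has a minimizer among centered densities of unit mass. It also states that every minimizer is bounded, compactly supported and symmetric non-increasing. A minimizer is thus admissible, and (3.3) shows that it equals $\bar\rho$. So our steady state is the one considered in [3].

## Appendix B. Some auxiliary inequalities

**Lemma B.1.** *Let $J\in L^1(I)$ with $J\ge c\bar\rho$. If $P[J]\ge Q[J]$, then $J\le1$. If $P[J]\le Q[J]$, then $J\ge1$.*

*Proof.* Jensen's inequality gives

$$(AJ)^{-\kappa}\le Q[J]/\bar p\le A(J^{-\kappa})\le\big(A(J^{-\gamma})\big)^{\kappa/\gamma}.$$

Take $\varphi=J$ in the first case and $\varphi=J^{-\gamma}$ in the second. Then $\bar p\varphi\in L^1$ and $\varphi\le(A\varphi)^{\kappa/\gamma}$. By concavity, $(\varphi-1)_+\le\frac\kappa\gamma A\big((\varphi-1)_+\big)$. Integrating against $\bar p$ and using (2.4) gives $\varphi\le1$. $\square$

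**Lemma B.2.** *Let $J=J_0e^\zeta$, where $t\mapsto\zeta(t)$ is a $C^1$ curve in $L^\infty$, and let $g=\zeta_t$. Then*

$$\|J^{1/2}f_t\|_2\le\big(\gamma\|P\|_\infty+\kappa\|Q\|_\infty\big)\|J^{1/2}g\|_2.$$

*Proof.* We have $P_t=-\gamma Pg$ and $Q_t=-\kappa\iint_{a<x<b}\langle J\rangle^{-\kappa-1}\langle Jg\rangle d\mu$. Since $\langle Jg\rangle^2\le\langle J\rangle\langle Jg^2\rangle$, the Cauchy-Schwarz inequality gives

$$Q_t^2\le\kappa^2Q\iint_{a<x<b}\langle J\rangle^{-\kappa-1}\langle Jg^2\rangle\,d\mu.$$

Two applications of (2.4) yield $\int JQ_t^2\le\kappa^2\|Q\|_\infty\int QJg^2$. $\square$

By (2.1), $\bar\rho(y)\asymp\bar\rho(x)$ for $|y-x|\le d(x)/2$. Restricting the integral $Q[1](x)$ to such points gives

$$\bar\rho^2d^{2s}\le C\bar p.\tag{B.1}$$

**Lemma B.3.** *For $\varphi\ge0$ and $0<\epsilon\le1/2$,*

$$\bar p\,A\varphi(x)\le C\epsilon^{2s}\|\bar p\varphi\|_\infty+\frac1{\epsilon d(x)}\int\bar p\varphi.$$

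*Proof.* The pairs $a<x<b$ with $b-a<\epsilon d(x)$ have $\mu$-measure at most $C\bar\rho^2(\epsilon d)^{2s}\le C\epsilon^{2s}\bar p(x)$. For these pairs, $\langle\varphi\rangle\le C\|\bar p\varphi\|_\infty/\bar p(x)$. On the remaining pairs $\mu\le(\epsilon d(x))^{-1}\nu$, and (2.4) applies. $\square$

**Lemma B.4.** *Let $Y(t),\tilde E(t)\ge0$ and $\psi(t,x)$ satisfy*

$$Y'\le-c\tilde E,\quad Y\le C(\tilde E+\|\psi\|_2^2),\quad\int\bar p\psi^2\le C\tilde E,\quad Y(0)+\|\psi\|_\infty^2\le N^2.$$

*Then $Y(t)\le CN^2\delta(t)$.*

*Proof.* For $0<\lambda\le1$, (2.2) gives $\|\psi\|_2^2\le C\lambda^{-1}\tilde E+CN^2\delta(1/\lambda)$. Hence, for some $c_1>0$,

$$Y'+c_1\lambda Y\le CN^2\lambda\,\delta(1/\lambda).$$

For large $t$ choose $\lambda=(\beta+1)/(c_1t)$. Then $(t^{\beta+1}Y)'\le CN^2t^\beta\delta(t)$, and integration gives the claim. For bounded $t$, use $Y\le Y(0)$. $\square$

**Lemma B.5.** *Let $z=\log J\in L^\infty\cap H^1_{\rm loc}(I)$ and $q=J-1$. Define $\mathcal M\varphi(x):=\sup_{0<l\le d(x)/2}\langle|\varphi|\rangle_{x-l,x+l}$. For $0<\epsilon\le1/2$,*

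$$d\,|f_x+\gamma Pz_x|\le C\epsilon^{2s}\bar p\,\mathcal M(d\cdot z_x)+C_\epsilon\,\bar p\,(\mathcal Mq+A|q|)\quad\text{a.e.},$$

*where the constants depend on an upper bound for $\|z\|_\infty$.*

*Proof.* We have

$$f_x+\gamma Pz_x=\bar p_x(J^{-\gamma}-1)-(Q-\bar p)_x.$$

By (2.1), the first term is bounded by $C\bar p|q|/d\le C\bar p\,\mathcal Mq/d$.

For the second term, put $\Gamma(a,b):=\bar\rho(a)\bar\rho(b)(b-a)^{-\kappa}(\langle J\rangle^{-\kappa}-1)$, extended by zero outside $I\times I$. Then

$$(Q-\bar p)_x=\int_0^\infty\big(\Gamma(x,x+l)-\Gamma(x-l,x)\big)\,dl.$$

This formula is immediate for the kernel truncated to $b-a>l_0$. The bounds below give a locally integrable majorant, which justifies letting $l_0\to0$.

For $l<\epsilon d$, the derivative bound in (2.1) gives

$$|\Gamma(x,x+l)-\Gamma(x-l,x)|\le C\bar\rho^2\,l^{1-\kappa}d^{-1}\big(\mathcal Mq+\mathcal M(d\cdot z_x)\big).$$

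By (B.1), this range contributes at most $C\epsilon^{2s}\bar p\,d^{-1}(\mathcal Mq+\mathcal M(d\cdot z_x))$.

For $l\ge\epsilon d$, put $b=x+l$. Every $a\in(x-\epsilon d,x)$ satisfies $l\le b-a\le2l$ and $\bar\rho(a)\asymp\bar\rho(x)$. Hence

$$|\Gamma(x,b)|\le C\bar\rho(a)\bar\rho(b)(b-a)^{-\kappa}\langle|q|\rangle_{a,b}.$$

Averaging in $a$ and integrating in $b$ bounds this contribution by $C(\epsilon d)^{-1}\bar pA|q|$. The term $\Gamma(x-l,x)$ is treated symmetrically. $\square$
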